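\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{result}{Result}[section]
\newtheorem{corollary}[result]{Corollary}
\newtheorem{hypothesis}[result]{Hypothesis}
\newtheorem{lemma}[result]{Lemma}
\newtheorem{proposition}[result]{Proposition}
\newtheorem{theorem}[result]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[result]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[result]{Remark}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\SL{SL}
\newcommand{\wh}{\widehat}
\newcommand{\LL}{{}^{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand\mathdef{\textsf}

\title{Isocrystals and rigid local Langlands correspondences without limits}
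\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dillery's theorem that the rigid refined local Langlands correspondence, with its endoscopic character identities, reduces to groups with connected center over any nonarchimedean local field. Each parameter is treated in a single larger group, and the representations in its packet are obtained by restriction. The equivalence with the isocrystal correspondence then follows by twisting with one character of the dual group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $G$ be a quasi-split connected reductive group over a nonarchimedean local field $F$. The rigid refined local Langlands correspondence (``LLC'') predicts a bijection $(\varphi,\rho)\mapsto\pi(\varphi,\rho)$ from enhanced tempered parameters to tempered representations of the rigid inner twists of $G$. A second version uses basic isocrystals in place of rigid inner twists; it reaches every inner form of $G$ if the center is connected, but not in general. Our purpose is to give a simpler proof of the following two theorems of Dillery \cite{Dil}, which generalize the work of Kaletha \cite{Kal18} for $p$-adic fields. The terms are recalled in \S\S\ref{prelim}, \ref{endreview} and \ref{isoreview}.

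\begin{theorem}\label{main}
Suppose given rigid correspondences for all quasi-split groups over $F$ with connected center, satisfying the functoriality Hypothesis \ref{hyp}.
\begin{enumerate}
\item They extend in exactly one way to rigid correspondences for all quasi-split groups satisfying Hypothesis \ref{hyp}.
\item If the endoscopic character identities hold for the groups with connected center, then they hold for all groups.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainiso}
A rigid correspondence for $G$ yields an isocrystal correspondence for $G$, and conversely if $G$ has connected center. Both passages preserve the endoscopic character identities.

Hence the rigid LLC for all groups implies the isocrystal LLC for all groups. Conversely, if the isocrystal LLC holds for groups with connected center and the resulting rigid correspondences satisfy Hypothesis \ref{hyp}, then the rigid LLC holds for all groups.
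\end{theorem}

Hypothesis \ref{hyp} follows from either of the two alternative assumptions made in \cite{Dil} (Remark \ref{hypremark}). An endoscopic group of a group with connected center may have disconnected center; as in \cite{Dil}, its stable characters are those supplied by Theorem \ref{main}(1).

Following an idea of Kottwitz, Kaletha embeds $G$ in one group $G_z$ with connected center and essentially the same representation theory. In positive characteristic such a group need not exist, because $H^1(F,Z(G))$ can be infinite. Dillery works instead with a projective system of embeddings and takes a limit of correspondences. His proof uses duality for crossed modules to lift parameters, compactness arguments to control the limit, and systems of endoscopic data. For the comparison with isocrystals he proves a new duality theorem for finite group schemes, by means of unbalanced cup products. We replace all of this by three observations.

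First, one embedding suffices for each parameter. By Shapiro's lemma, $\varphi$ lifts to a parameter $\varphi_z$ of some $G_z$ in such a way that its whole centralizer lifts too. We call such a lift \mathdef{full} and define $\pi(\varphi,\rho)$ to be the restriction of $\pi(\varphi_z,\rho)$. A full lift of a full lift is full, and this is what makes the endoscopic argument short.

Second, the given correspondence itself shows that this restriction is irreducible and independent of the lift. Put $C=G_z/G$. Functoriality for the two evident embeddings $G_z\to G_z\times C$ matches the twists of a parameter with the twists of its representation. A full lift has no self-twists, so neither does the representation, and Clifford theory applies.

Third, if $Z(G)$ is a torus, then two rigidifications of an inner form differ by a torsor under that torus. So the known duality for tori is enough for Theorem \ref{mainiso}. We neither use nor reprove the auxiliary duality theorem \cite[Proposition 5.1]{Dil}.

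Several ingredients are not new. The groups $G_z[K]$ below come from Kottwitz's construction \cite[Proposition 5.2]{Kal18} and are the terms of Dillery's system. The lifting of parameters goes back to Labesse \cite{Lab}, and the fact that centralizers eventually lift is \cite[Corollary 3.15]{Dil}; we give an elementary proof of both. Comparing self-twists of parameters and of representations is a classical method, see \cite{GK}. The extension of a representation to an open subgroup of finite index is due to Henniart \cite{Hen}. For $p$-adic $F$, Lemmas \ref{transfer} and \ref{tori} are \cite[Lemma 5.18, Proposition 3.2]{Kal18}, and the effect of a change of rigidification is described by a character in \cite[\S 6]{Kal18}. No result of \cite{Dil} is used in our proofs.

\subsection{Overview}
In \S\ref{prelim} we fix the form of the conjectures and recall the restriction theorem. Theorem \ref{main}(1) is proved in \S\ref{construction}, Theorem \ref{main}(2) in \S\ref{endoscopy}, and Theorem \ref{mainiso} in \S\ref{iso}.

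\subsection{Notation and terminology}
The field $F$ has arbitrary characteristic, absolute Galois group $\Gamma$ and Weil group $W_F$. The letter $K$ denotes a finite Galois extension of $F$, and ``for large $K$'' means for all $K$ containing a suitable one. Centers are scheme-theoretic, and \mathdef{connected center} means that the center is a torus.

A morphism $\eta\colon G_1\to G_2$ of connected reductive groups is \mathdef{central} if it has central kernel and its image contains $G_{2,\mathrm{der}}$. It identifies the adjoint groups and has a dual $\LL\eta\colon\LL G_2\to\LL G_1$, where $\LL G=\wh G\rtimes W_F$.

A \mathdef{parameter} is an $L$-parameter $\varphi\colon W_F\times\SL_2(\mathbb C)\to\LL G$. It is \mathdef{tempered} if $\varphi(W_F)$ has bounded projection to $\wh G$. Its centralizer in $\wh G$ is $S_\varphi$. We put $\varphi^{\sss}(w)=\varphi(w,d_w)$ with $d_w=\mathrm{diag}(|w|^{1/2},|w|^{-1/2})$, and view $\varphi^{\sss}$ as a parameter trivial on $\SL_2$. Since $\SL_2$ is semisimple and simply connected, a homomorphism $\SL_2\to\wh G_1$ lifts uniquely to $\wh G_2$ for every central $\eta$.

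\section{Preliminaries}\label{prelim}

\subsection{Rigid inner twists}
Let $\cE$ be the Kaletha gerbe \cite{Kal16,DilRigid}, which is banded by a profinite group scheme $u$. Let $G$ be quasi-split and let $Z\subset Z(G)$ be finite. A \mathdef{$Z$-rigid inner twist} is a $G$-torsor $x$ on $\cE$ on which $u$ acts through a homomorphism $u\to Z$. Its automorphism group descends to an inner form $G'$ of $G$. The isomorphism classes of such $x$ form the set $H^1(\cE,Z\to G)$.

For $M\subset\wh G$ write $M^+$ for its preimage in $\wh{G/Z}$, and put $Z_G^+=(Z(\wh G)^\Gamma)^+$. Tate--Nakayama duality (\cite[Theorem 4.11, Corollary 5.4]{Kal16}, \cite[Theorem 5.10, Proposition 7.10]{DilRigid}) is a bijection
\begin{equation}\label{TN}
H^1(\cE,Z\to G)\xrightarrow{\sim}\Hom(\pi_0(Z_G^+),\mathbb C^\times),\qquad x\mapsto\langle x,-\rangle,
\end{equation}
compatible with central morphisms, with enlarging $Z$, and with inclusions of maximal tori.

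\subsection{The correspondence and its functoriality}
Let $\Irr(\varphi,x)$ be the set of irreducible representations of $\pi_0(S_\varphi^+)$ on which $Z_G^+$ acts by $\langle x,-\rangle$. Let $\Phi(G,x)$ be the set of $\wh G$-conjugacy classes of pairs $(\varphi,\rho)$ with $\varphi$ tempered and $\rho\in\Irr(\varphi,x)$. Let $\Pi(G')$ be the set of isomorphism classes of irreducible tempered representations of $G'(F)$.

\begin{definition}
A \mathdef{rigid correspondence} for $G$ consists of a bijection
\[
\Phi(G,x)\to\Pi(G'),\qquad(\varphi,\rho)\mapsto\pi(\varphi,\rho),
\]
for each finite $Z\subset Z(G)$, Whittaker datum $\mathfrak w$, and class $x\in H^1(\cE,Z\to G)$.
\end{definition}

By \eqref{TN}, this amounts to a partition of the tempered representations into packets $\Pi^Z_\varphi$, together with bijections $\iota_{\mathfrak w}$ as in \cite[Conjecture 2.4]{Dil}. The data $Z,\mathfrak w,x$ push forward along any central morphism $\eta\colon G_1\to G_2$. We denote their images by the same letters, and the induced map $G_1'\to G_2'$ again by $\eta$.

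\begin{hypothesis}\label{hyp}
Let $\eta\colon G_1\to G_2$ be a central morphism between two of the groups in question, such that $H^1(\cE,Z\to G_1)\to H^1(\cE,\eta(Z)\to G_2)$ is bijective. Let $(\varphi,\rho)\in\Phi(G_2,x)$, and suppose that $\pi(\varphi,\rho)\circ\eta$ is irreducible, say equal to $\pi(\varphi_1,\rho_1)$. Then:
\begin{enumerate}
\item[(F1)] $\varphi_1^{\sss}$ is conjugate to $\LL\eta\circ\varphi^{\sss}$;
\item[(F2)] if $\pi_0(S_\varphi^+)\to\pi_0(S^+_{\LL\eta\circ\varphi})$ is bijective, then $(\varphi_1,\rho_1)=(\LL\eta\circ\varphi,\rho)$ in $\Phi(G_1,x)$.
\end{enumerate}
\end{hypothesis}

We abbreviate the condition on $\eta$ by saying that $\eta$ is \mathdef{bijective on $H^1$}. As in \cite{Dil}, when we embed $G$ in an auxiliary group we always take $Z$ inside $G$.

\begin{remark}\label{hypremark}
The main assumption of \cite{Dil}, Conjecture 3.17 there, consists of (F2) and the following stronger form of (F1):
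\begin{enumerate}
\item[(F1$^+$)] $\varphi_1$ is conjugate to $\LL\eta\circ\varphi$.
\end{enumerate}
The alternative assumption is compatibility with the Fargues--Scholze parameters, together with (F2) for those $\varphi_1$ that lift to $\LL G_2$ \cite[Conjecture 3.18]{Dil}. This also implies Hypothesis \ref{hyp}. Indeed, the Fargues--Scholze parameters satisfy (F1) by \cite[Theorem I.9.6(v)]{FS}, and (F1) forces $\varphi_1$ to lift. To see this, arrange that $\varphi_1^{\sss}=\LL\eta\circ\varphi^{\sss}$ and let $\theta\colon\SL_2\to\wh G_2$ lift $\varphi_1|_{\SL_2}$. Uniqueness of such lifts gives $\Ad(\varphi^{\sss}(w))\circ\theta=\theta\circ\Ad(d_w)$. So $(w,g)\mapsto\varphi^{\sss}(w)\theta(d_w^{-1}g)$ is a parameter lifting $\varphi_1$.
\end{remark}

\subsection{Restriction of representations}
We use the following result of Silberger \cite{Sil} and Henniart \cite{Hen}; see \cite[Theorem 3.2, Proposition 3.3, Corollary 3.5]{HV} for this form.

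\begin{theorem}\label{restriction}
Let $\eta\colon G_1\to G_2$ be a central morphism of connected reductive groups over $F$. Then $Z(G_2)(F)\cdot\eta(G_1(F))$ is closed and cocompact in $G_2(F)$. For each irreducible smooth representation $\sigma$ of $G_2(F)$, the pullback $\sigma\circ\eta$ is a finite direct sum of irreducible representations. If $\eta$ is an embedding, every irreducible smooth representation of $G_1(F)$ occurs in such a pullback.
\end{theorem}

If $\sigma$ has unitary central character, then it is tempered if and only if one (equivalently, every) summand of $\sigma\circ\eta$ is. This standard fact follows from Casselman's criterion \cite[Proposition III.2.2]{Wal}, as $\sigma$ and $\sigma\circ\eta$ have the same Jacquet modules.

\section{Rigid refined LLC for arbitrary centers}\label{construction}
Fix a quasi-split group $G$ and data $Z,\mathfrak w,x$.

\subsection{Envelopes}\label{envelopes}

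\begin{definition}
An \mathdef{envelope} of $G$ is a connected reductive group $G_z\supset G$ with the same derived group. We write $q\colon G_z\to C=G_z/G$ for the map to the quotient torus. An envelope is \mathdef{regular} if it has connected center. A \mathdef{morphism} of envelopes is a homomorphism that is the identity on $G$.
\end{definition}

An embedding of $Z(G)$ in a torus $T$ gives the regular envelope $G\times^{Z(G)}T$, with center $T$, and all regular envelopes arise in this way. Using the diagonal embedding of $Z(G)$ in $T_1\times T_2$, we see that any two regular envelopes receive morphisms from a third.

For any envelope, define
\[
C[K]=\Res_{K/F}C_K,\qquad G_z[K]=G_z\times_C C[K],
\]
where $C[K]\to C$ is the norm. This is an envelope with quotient $C[K]$. Over a separable closure it is the product of $G_z$ and a torus, so it is regular if $G_z$ is. Norms give morphisms $G_z[K]\to G_z[K_0]\to G_z[F]=G_z$ for $K\supset K_0$. We have $\wh{C[K]}=\Ind_{W_K}^{W_F}\wh C$, and $H^1(F,C[K])=0$ if $K$ splits $C$.

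Let $X$ be the group of unitary characters of $C(F)$. It acts on $\Pi(G_z')$ by twisting.

\begin{lemma}\label{clifford}
Let $G_z$ be an envelope of $G$.
\begin{enumerate}
\item If $\sigma\in\Pi(G_z')$ has trivial stabilizer in $X$, then $\sigma|_{G'(F)}$ is irreducible.
\item Two elements of $\Pi(G'_z)$ with the same irreducible restriction to $G'(F)$ lie in one $X$-orbit.
\item Each $\tau\in\Pi(G')$ extends to a tempered representation of $G_z[K]'(F)$ for large $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $q$ is smooth and $H^1(F,G')$ is finite, $G_z'(F)/G'(F)$ is an open subgroup of finite index in $C(F)$. So its unitary characters extend to elements of $X$.

Let $\sigma$ be an irreducible smooth representation of $G_z'(F)$. By Theorem \ref{restriction}, $\End_{G'(F)}(\sigma)$ is finite-dimensional. Let $U\subset G'_z(F)$ be the kernel of the conjugation action on it. Then $U$ is open, since $\sigma$ is finitely generated over $G'(F)$. It contains $G'(F)$ and the center, so $G'_z(F)/U$ is finite and abelian.

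(1) If the restriction is reducible, then by Schur's lemma a nontrivial character $\chi$ of $G_z'(F)/U$ occurs in $\End_{G'(F)}(\sigma)$. An eigenvector gives $\sigma\otimes\chi\cong\sigma$.

(2) The group $G'_z(F)/G'(F)$ acts by a smooth character on the line of $G'(F)$-maps between the two representations, and they differ by this character. It is unitary on the center, hence unitary.

(3) Choose $\sigma$ containing $\tau$. After twisting by a positive character of $C(F)$, we may assume that $\sigma$ has unitary central character. The group $U$ commutes with a projector onto $\tau$, so $\tau$ extends to $U$. It remains to see that $N_{K/F}C(K)\subset q(U)$ for large $K$. Then $G_z[K]'(F)$ maps into $U$, and the resulting extension is tempered because $\tau$ is.

Let $E$ split $C$. The preimage of $q(U)$ under the norm $C(E)\cong(E^\times)^r\to C(F)$ contains $V^r$ for some open subgroup $V\subset E^\times$ of finite index. By local class field theory, $N_{K/E}K^\times\subset V$ for large $K$.
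\end{proof}

\subsection{Full lifts of parameters}
An envelope gives a central extension $1\to\wh C\to\wh{G_z}\to\wh G\to1$. For a parameter $\varphi_z$ of $G_z$, we write $\varphi$ for its image in $\LL G$. The other lifts of $\varphi$ are the twists $a\varphi_z$ with $a\in Z^1(W_F,\wh C)$, and they all have the same centralizer.

\begin{definition}
The parameter $\varphi_z$ is \mathdef{full} if $H^1(F,C)=0$ and $S_{\varphi_z}\to S_\varphi$ is surjective.
\end{definition}

By Tate--Nakayama duality, the first condition says that $\wh C^\Gamma$ is connected.

\begin{lemma}\label{full}
Let $\varphi_z$ be a parameter of an envelope with $H^1(F,C)=0$.
\begin{enumerate}
\item It is full if and only if its conjugacy class has trivial stabilizer in $H^1(W_F,\wh C)$.
\item If $\varphi_z^{\sss}$ is full, then so is $\varphi_z$.
\item If $\varphi_z$ is full, then $G\to G_z$ is bijective on $H^1$, and $\pi_0(S^+_{\varphi_z})\to\pi_0(S^+_\varphi)$ is an isomorphism which identifies $\Irr(\varphi_z,x)$ with $\Irr(\varphi,x)$.
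\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element $s\in\wh{G_z}$ lies over $S_\varphi$ exactly when
\begin{equation}\label{as}
s\varphi_zs^{-1}=a_s\varphi_z\quad\text{for some }a_s\in Z^1(W_F,\wh C).
\end{equation}
So the stabilizer consists of the classes $[a_s]$. Multiplying $s$ by elements of $\wh C$ changes $a_s$ by arbitrary coboundaries. Hence $[a_s]$ is trivial if and only if $s\wh C$ meets $S_{\varphi_z}$.

(2) A class that stabilizes $\varphi_z$ also stabilizes $\varphi_z^{\sss}$.

(3) The map $S^+_{\varphi_z}\to S^+_\varphi$ is the pullback of $S_{\varphi_z}\to S_\varphi$, so it is surjective with connected kernel $\wh C^\Gamma$. The preimage of $Z_G^+$ under it is $Z_{G_z}^+$. Thus both $\pi_0(S^+_{\varphi_z})\to\pi_0(S^+_\varphi)$ and $\pi_0(Z^+_{G_z})\to\pi_0(Z^+_G)$ are isomorphisms. Now apply \eqref{TN}.
\end{proof}

\begin{lemma}\label{shapiro}
Let $G_z$ be an envelope of $G$.
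\begin{enumerate}
\item The image in $\LL G_z[K]$ of any parameter $\varphi_z$ of $G_z[K_0]$ is full for large $K$.
\item Every tempered parameter $\varphi$ of $G$ has a tempered full lift to $G_z[K]$ for large $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, regard the restriction of the given parameter to $W_F$ as a cocycle. This cocycle and the action on $\wh{G_z[K_0]}$ (with $K_0=F$ in part (2)) factor through a quotient $W$ of $W_F$ by an open subgroup of inertia. Since $W$ is an extension of $\mathbb Z$ by a finite group, some positive power $f$ of a Frobenius element is central in $W$ and acts trivially on the dual group. The subgroup $\langle f\rangle\cong\mathbb Z$ has finite index in $W$.

(1) For $s$ as in \eqref{as}, the cocycle $a_s$ factors through $W$, and $a_s(f)$ is a central commutator in $\wh{G_z[K_0]}$. Let $n$ be the order of the center of the derived subgroup. Then $a_s(f^n)=a_s(f)^n=1$ for every $s$. Take $K\supset K_0$ splitting $C$ and so large that $W_K$ maps into $\langle f^n\rangle$. The image of $a_s$ in $Z^1(W_F,\Ind_{W_K}^{W_F}\wh C)$ is trivial on $W_K$, so it is a coboundary by Shapiro's lemma. Conclude by Lemma \ref{full}(1).

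(2) By (1), it is enough to find a tempered lift for one $K$. Let $W_K$ be the preimage of $\langle f\rangle$. The obstruction to lifting the cocycle to $\wh{G_z[K]}$ lies in
\[
H^2(W,\Ind_{\langle f\rangle}^W\wh C)=H^2(\mathbb Z,\wh C)=0.
\]
So $\varphi|_{W_F}$ lifts. The unique lift of $\varphi|_{\SL_2}$ commutes with it, by uniqueness, and we obtain a lift $\varphi_z$.

Let $t$ be the value at $f$ of the lifted cocycle. Its image in $\wh G$ generates a bounded group. So $t$ is semisimple, and in its polar decomposition $t=t_et_h$ the hyperbolic part $t_h$ lies in $\wh{C[K]}$. As $f$ is central, $\varphi_z(W_F)$ commutes with $t$ and therefore with the real powers of $t_h$. These powers are thus $\Gamma$-fixed. Twist $\varphi_z$ by the cocycle $w\mapsto t_h^{-v(w)}$, where $v\colon W\to\mathbb R$ is the homomorphism with $v(f)=1$. This replaces $t$ by $t_e$, so the new lift is bounded.
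\end{proof}

\subsection{Construction of the correspondence}
From now until the end of \S\ref{endoscopy} we make the assumptions of Theorem \ref{main}. Let $A\subset H^1(W_F,\wh C)$ be the group of classes of bounded cocycles. It acts on $\Phi(G_z,x)$ by $a\cdot(\varphi_z,\rho)=(a\varphi_z,\rho)$. Compatibility with twisting is not among our assumptions, but the following consequence of (F2) takes its place.

\begin{lemma}\label{twist}
Let $G_z$ be a regular envelope with $H^1(F,C)=0$, and let $(\varphi_z,\rho)\in\Phi(G_z,x)$. There is a bijection $A\to X$, $a\mapsto\chi_a$, such that
\[
\pi(a\varphi_z,\rho)=\pi(\varphi_z,\rho)\otimes\chi_a.
\]
\end{lemma}

\begin{proof}
The group $G_z\times C$ has connected center, and $\wh C^\Gamma$ is connected. So its correspondence is a bijection
\[
\Phi(G_z,x)\times A\to\Pi(G'_z)\times X.
\]
Consider the embeddings $i_0(g)=(g,1)$ and $i_1(g)=(g,q(g))$ of $G_z$ in $G_z\times C$. They agree on $G$, so they transport $Z,\mathfrak w,x$ in the same way. Since $H^1(F,C)=0$, both are bijective on $H^1$ and on component groups. They pull $\sigma\boxtimes\chi$ back to the irreducible representations $\sigma$ and $\sigma\otimes\chi$, and their duals send $(\varphi_z,a)$ to $\varphi_z$ and $a\varphi_z$.

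By (F2) for $i_0$, the displayed bijection lies over the bijection $\Phi(G_z,x)\to\Pi(G_z')$. Its fiber over $(\varphi_z,\rho)$ is therefore a bijection $a\mapsto\chi_a$. The asserted formula is (F2) for $i_1$.
\end{proof}

\begin{proposition}\label{key}
Let $G_z$ be a regular envelope and let $(\varphi_z,\rho)\in\Phi(G_z,x)$ with $\varphi_z$ full.
\begin{enumerate}
\item The restriction of $\pi(\varphi_z,\rho)$ to $G'(F)$ is irreducible.
\item Let $G_y$ and $(\psi_y,\rho')$ be a second such choice, with $\psi_y$ lifting $\psi$. The two restrictions are isomorphic if and only if $(\varphi,\rho)=(\psi,\rho')$ in $\Phi(G,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{full}(1), the elements $(a\varphi_z,\rho)$ for $a\in A$ are distinct. By Lemma \ref{twist}, so are the representations $\pi(\varphi_z,\rho)\otimes\chi$ for $\chi\in X$. Apply Lemma \ref{clifford}(1).

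(2) By \S\ref{envelopes}, there is a regular envelope $G_w$ with $H^1(F,G_w/G)=0$ which maps to both $G_z$ and $G_y$. Let $\eta\colon G_w\to G_z$ be the first map. The parameter $\LL\eta\circ\varphi_z$ is full, since the surjection $S_{\varphi_z}\to S_\varphi$ factors through its centralizer. By (1) and Lemma \ref{full}(3) we may apply (F2), which gives
\[
\pi(\LL\eta\circ\varphi_z,\rho)=\pi(\varphi_z,\rho)\circ\eta.
\]
The same holds for $\psi_y$, so we may assume that $G_y=G_z$.

By Lemma \ref{clifford}(2), the restrictions are now isomorphic if and only if the two representations lie in one $X$-orbit. By Lemma \ref{twist}, this holds if and only if $(\varphi_z,\rho)$ and $(\psi_y,\rho')$ lie in one $A$-orbit. That says exactly that $(\varphi,\rho)=(\psi,\rho')$.
\end{proof}

Given $(\varphi,\rho)\in\Phi(G,x)$, use Lemma \ref{shapiro}(2) to choose a tempered full lift $\varphi_z$ to a regular envelope, and set
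\begin{equation}\label{def}
\pi(\varphi,\rho):=\pi(\varphi_z,\rho)|_{G'(F)}.
\end{equation}

\begin{proposition}\label{bijection}
Formula \eqref{def} defines a bijection $\Phi(G,x)\to\Pi(G')$, independent of all choices. It is the given bijection if $G$ has connected center.
\end{proposition}

\begin{proof}
The map is well defined and injective by Proposition \ref{key}. If $G$ has connected center, take $G_z=G$.

For surjectivity, let $\tau\in\Pi(G')$. By Lemmas \ref{clifford}(3) and \ref{shapiro}, there is a regular envelope $G_z$ which has some full parameter and to which $\tau$ extends, say as $\pi(\psi_z,\rho')$. Choose $\eta\colon G_z[K]\to G_z$ so that $\LL\eta\circ\psi_z^{\sss}$ is full. Then $\eta$ is bijective on $H^1$, by Lemma \ref{full}(3) for both envelopes. The representation $\pi(\psi_z,\rho')\circ\eta$ extends $\tau$, so it is irreducible. Its parameter is full by (F1) and Lemma \ref{full}(2). Hence $\tau$ has the form \eqref{def}.
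\end{proof}

We now have a rigid correspondence for every quasi-split group.

\begin{corollary}\label{anyenvelope}
Formula \eqref{def} holds for a tempered full lift $\varphi_z$ to any envelope $G_z$, regular or not.
\end{corollary}

\begin{proof}
Choose a tempered full lift $\varphi_y$ of $\varphi_z$ to a regular envelope $G_y$ of $G_z$. The torus $G_y/G$ is an extension of two tori with trivial $H^1$, and $S_{\varphi_y}\to S_\varphi$ is surjective. So $\varphi_y$ is also a full lift of $\varphi$. By definition, both sides of \eqref{def} are the restriction of $\pi(\varphi_y,\rho)$.
\end{proof}

\subsection{Functoriality and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}(1)]
An extension satisfying Hypothesis \ref{hyp} must obey \eqref{def}, because (F2) applies to $G\to G_z$ by Lemma \ref{full}(3) and Proposition \ref{key}(1). This proves uniqueness. It remains to check Hypothesis \ref{hyp} for our extension.

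Let $\eta\colon G_1\to G_2$ and $(\varphi,\rho)$ be as in the hypothesis, and let $\varphi_z$ be a tempered full lift to a regular envelope $G_{2,z}$. Embed $Z(G_1)$ in a torus $T$, and then diagonally in $T\times Z(G_{2,z})$. For the resulting regular envelope $G_{1,z}$, the map $\eta$ extends to a central morphism $\eta_z\colon G_{1,z}\to G_{2,z}$. After replacing $G_{1,z}$ by some $G_{1,z}[K]$, we may assume that $\LL\eta_z\circ\varphi_z^{\sss}$ is full. Then $\eta_z$ is bijective on $H^1$, by Lemma \ref{full}(3).

The representation $\pi(\varphi_z,\rho)\circ\eta_z$ extends $\pi(\varphi,\rho)\circ\eta$, so it is irreducible. Its parameter is full by (F1) for $\eta_z$ and Lemma \ref{full}(2). Hence, by \eqref{def}, its enhanced parameter lies over $(\varphi_1,\rho_1)$. Since $\varphi_z$ and $\LL\eta_z\circ\varphi_z$ are full, $\eta_z$ and $\eta$ induce the same map of component groups. So (F1) and (F2) for $\eta$ follow from the same statements for $\eta_z$ by projecting to $\LL G_1$. Likewise (F1$^+$) follows, if it is assumed for connected centers.
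\end{proof}

\section{Endoscopy}\label{endoscopy}

\subsection{Review of the character identities}\label{endreview}
We follow \cite[\S\S 5.3, 5.4]{Kal16} and \cite[\S 7]{DilRigid}. A \mathdef{refined endoscopic datum} $(H,\cH,\dot s)$ consists of a quasi-split group $H$, a subgroup $\cH\subset\LL G$, and a semisimple $\dot s\in\wh{G/Z}$. The image $s\in\wh G$ of $\dot s$ centralizes $\cH$, and $\wh H$ is identified with $Z_{\wh G}(s)^\circ$. The group $\cH$ is a split extension of $W_F$ by $\wh H$ inducing the outer action defined by $H$. A \mathdef{$z$-pair} $(H_1,\xi_1)$ consists of a $z$-extension $1\to N\to H_1\to H\to1$ and an $L$-embedding $\xi_1\colon\cH\to\LL H_1$ extending $\wh H\to\wh H_1$.

Fix such data and a tempered parameter $\varphi$ with image in $\cH$, such that $\varphi_1=\xi_1\circ\varphi$ is tempered. Put
\[
\Theta^{\dot s}_{\varphi,x}=e(G')\sum_{\rho\in\Irr(\varphi,x)}\operatorname{tr}\rho(\dot s)\,\Theta_{\pi(\varphi,\rho)}.
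\]
Here $e(G')$ is the Kottwitz sign, which depends only on the adjoint group. Characters are viewed as locally constant functions on the strongly regular semisimple set \cite{HC}. The \mathdef{endoscopic character identity}, in the form used in \cite[\S 4.2]{Dil}, asserts that for strongly regular $\delta'\in G'(F)$
\begin{equation}\label{eci}
\Theta^{\dot s}_{\varphi,x}(\delta')=\sum_\gamma\Delta'(\gamma_1,\delta')\,\Delta_{IV}(\gamma_1,\delta')^{-2}\,\Theta^1_{\varphi_1,\mathrm{triv}}(\gamma_1).
\end{equation}
The sum is over representatives of the stable classes in $H(F)$ related to $\delta'$, and $\gamma_1\in H_1(F)$ is a lift of $\gamma$.

To write down the transfer factor, choose $\delta\in G(F)$ stably conjugate to $\delta'$; it exists because $G$ is quasi-split. Let $S$ be its centralizer, identified with that of $\gamma$ by the admissible isomorphism taking $\gamma$ to $\delta$. The local sections $p$ of $x$ with $\delta'p=p\delta$ form a reduction of $x$ to $S$, with class $\inv_x(\delta,\delta')\in H^1(\cE,Z\to S)$. Then
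\begin{equation}\label{delta}
\Delta'(\gamma_1,\delta')=\epsilon\cdot(\Delta_I^{-1}\Delta_{II}\Delta_{III_2}\Delta_{IV})(\gamma_1,\delta)\cdot\langle\inv_x(\delta,\delta'),\dot s\rangle.
\end{equation}
The terms before the last make up the Whittaker-normalized factor of the quasi-split group; see \cite[\S 3]{LS}, \cite[\S\S 4.4, 5.3]{KS} and \cite[\S\S 6, 7]{DilRigid}.

\subsection{Lifting endoscopic data}
We are free to choose the envelope, and we build it from the $z$-extension.

\begin{proposition}\label{liftdata}
There are a regular envelope $G_z$, a refined endoscopic datum $(H_z,\cH_z,\dot s_z)$ for $G_z$ with a $z$-pair $(H_{1,z},\xi_{1,z})$, and a tempered parameter $\varphi_z$ with image in $\cH_z$, such that:
\begin{enumerate}
\item $H_z$ and $H_{1,z}$ are envelopes of $H$ and $H_1$, with the same quotient $C$ as $G_z$;
\item modulo $\wh C$, the data $\cH_z,\dot s_z,\xi_{1,z},\varphi_z$ become $\cH,\dot s,\xi_1,\varphi$;
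\item $\varphi_z$ and $\xi_{1,z}\circ\varphi_z$ are tempered and full.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_1\subset Z(H_1)$ be the preimage of $Z(G)\subset Z(H)$. Embed $Z_1$ in a torus $T_1$ and put
\[
T=T_1/N,\qquad G_z=G\times^{Z(G)}T,\qquad H_z=H\times^{Z(G)}T,\qquad H_{1,z}=H_1\times^{Z_1}T_1.
\]
These three envelopes have quotient $C=T_1/Z_1$, and $H_{1,z}\to H_z$ is a $z$-extension with kernel $N$. Replacing $T_1$ by $T_1\times_CC[K]$ applies the operation $[K]$ to all three. By Lemma \ref{shapiro}(2) we may therefore assume that $\varphi$ and $\varphi_1$ have tempered full lifts $\varphi_z$ and $\varphi_{1,z}$. By fullness, $\dot s$ lifts to some $\dot s_z\in S^+_{\varphi_z}$, with image $s_z\in\wh{G_z}$.

An admissible isomorphism between maximal tori of $H$ and $G$ extends, by the identity on $T$, to maximal tori of $H_z$ and $G_z$. Comparing root data then identifies $\wh{H_z}$ with the preimage of $\wh H$ in $\wh{G_z}$, compatibly with the maps to $\wh H$ and $\wh T$. This preimage is $Z_{\wh{G_z}}(s_z)^\circ$. Let $\cH_z=\wh{H_z}\rtimes\varphi_z(W_F)$. It is the preimage of $\cH$, and $s_z$ centralizes it.

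For $w\in W_F$, both $\Ad\varphi_z(w)$ and $\Ad\varphi_{1,z}(w)$ act on $\wh{H_z}$, the latter through $\wh{H_z}\subset\wh{H_{1,z}}$. They induce the same automorphism of $\wh H$, because $\varphi_1=\xi_1\circ\varphi$. Both induce the Galois action on $\wh T$. As $\wh{H_z}$ is connected and $\wh{H_z}\to\wh H\times\wh T$ has finite kernel, they are equal. It follows that $\cH_z$ induces the outer action defined by $H_z$, and that
\[
\xi_{1,z}(h\,\varphi_z(w))=h\,\varphi_{1,z}(w)\qquad(h\in\wh{H_z},\ w\in W_F)
\]
is an $L$-embedding lifting $\xi_1$. Finally $\xi_{1,z}\circ\varphi_z=\varphi_{1,z}$: on $W_F$ by definition, and on $\SL_2$ by uniqueness of lifts.
\end{proof}

\subsection{Transfer factors and characters}
Keep the data of Proposition \ref{liftdata}. A strongly regular $\delta'\in G'(F)$ remains strongly regular in $G_z'$.

\begin{lemma}\label{transfer}
The inclusion $H\subset H_z$ gives a bijection between the stable classes related to $\delta'$. For related $\gamma_1\in H_1(F)$, the values $\Delta'(\gamma_1,\delta')$ and $\Delta_{IV}(\gamma_1,\delta')$ are the same for $G$ and for $G_z$.
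\end{lemma}

\begin{proof}
Admissible isomorphisms commute with the maps to $C$. So an element of $H_z(F)$ related to $\delta'$ lies in $H(F)$. Since $H_z=H\cdot T$ with $T$ central, stable conjugacy is the same in $H$ and in $H_z$.

Compute \eqref{delta} for both groups with the same $\delta$, pinning, additive character, $a$-data and $\chi$-data. The terms $\Delta_{II}$ and $\Delta_{IV}$ involve only values of roots. The term $\Delta_I$ pairs a class in $H^1(F,S_{\mathrm{sc}})$ with the image of $s$ in the adjoint dual group. The factor $\epsilon$ is attached to the difference of the complexified character modules of the minimal Levi subgroups of $G$ and $H$, and both gain the summand $X^*(C)_{\mathbb C}$. So these four terms are unchanged. The last term is unchanged by the functoriality of \eqref{TN} for $S\to S_z=S\cdot T$.

For $\Delta_{III_2}$, let $S_1\subset S_{1,z}$ be the centralizers of $\gamma_1$ in $H_1\subset H_{1,z}$. The $\chi$-data give $L$-embeddings $j\colon\LL S\to\cH\subset\LL G$ and $j_1\colon\LL S_1\to\LL H_1$. The term is the Langlands pairing of $\gamma_1$ with the cocycle $a\in Z^1(W_F,\wh S_1)$ by which $\xi_1\circ j$ and $j_1$ differ on $W_F$. The formulas for these embeddings on $W_F$ \cite[\S 2.6]{LS} use only coroots and Tits lifts of Weyl elements. Hence their analogues for the envelopes reduce to $j$ and $j_1$ modulo $\wh C$. As $\xi_{1,z}$ reduces to $\xi_1$, the cocycle $a_z\in Z^1(W_F,\wh{S_{1,z}})$ maps to $a$. By functoriality of the Langlands pairing, $a_z$ and $a$ have the same value on $\gamma_1\in S_1(F)$.
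\end{proof}

The next lemma needs an argument because $G'(F)Z(G_z)(F)$ need not be open in $G_z'(F)$.

\begin{lemma}\label{characters}
Let $G_z$ be any envelope. If $\sigma\in\Pi(G'_z)$ restricts to $\tau\in\Pi(G')$, then $\Theta_\sigma(\delta')=\Theta_\tau(\delta')$ for all strongly regular $\delta'\in G'(F)$.
\end{lemma}

\begin{proof}
Let $V$ be the common space. Choose a compact open subgroup $J_0\subset G_z'(F)$ such that $\Theta_\sigma$ is constant on $\delta'J_0$ and $\Theta_\tau$ is constant on $\delta'J$, where $J=J_0\cap G'(F)$. Let $J_1\subset J_0$ be the pointwise stabilizer of the finite-dimensional space $V^J$. It is open and contains $J$, and $V^{J_1}=V^J$. So averaging over $J_1$ and averaging over $J$ define the same projector $P$ on $V$. Both character values equal $\operatorname{tr}(\tau(\delta')P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By assumption, \eqref{eci} holds at $\delta'$ for $G_z$ and the data of Proposition \ref{liftdata}. Apply Corollary \ref{anyenvelope} and Lemma \ref{characters} to $G\subset G_z$ and to $H_1\subset H_{1,z}$. They give
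\[
\Theta^{\dot s_z}_{\varphi_z,x}(\delta')=\Theta^{\dot s}_{\varphi,x}(\delta'),\qquad\Theta^1_{\varphi_{1,z},\mathrm{triv}}(\gamma_1)=\Theta^1_{\varphi_1,\mathrm{triv}}(\gamma_1).
\]
By Lemma \ref{transfer}, the identity for $G_z$ is then, term by term, the identity for $G$.
\end{proof}

\section{Comparison with isocrystals}\label{iso}

\subsection{Review of the isocrystal correspondence}\label{isoreview}
Let $\mathbb D$ be the protorus with character group $\mathbb Q$. A \mathdef{basic isocrystal} is a $G$-torsor $b$ on the Kottwitz gerbe on which the band $\mathbb D$ acts through a homomorphism $\nu_b\colon\mathbb D\to Z(G)$. It defines an inner form $G'$ and an algebraic character $\langle b,-\rangle$ of $Z(\wh G)^\Gamma$, compatibly with reduction to maximal tori \cite[\S 11]{Kot}. If $G$ has connected center, every class in $H^1(F,G_{\mathrm{ad}})$ comes from a basic isocrystal \cite[Proposition 10.4]{Kot}.

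Let $\Irr(\varphi,b)$ be the set of irreducible algebraic representations of $S_\varphi^\natural=S_\varphi/(S_\varphi\cap\wh G_{\mathrm{der}})^\circ$ on which $Z(\wh G)^\Gamma$ acts by $\langle b,-\rangle$, and define $\Phi(G,b)$ accordingly. An \mathdef{isocrystal correspondence} consists of a bijection $\Phi(G,b)\to\Pi(G')$ for each $\mathfrak w$ and $b$. Its character identities are those of \S\ref{endreview}, with $x$ and $\dot s$ replaced by $b$ and $s$; see \cite[\S 4.1]{Kal18}. The invariant $\inv_b(\delta,\delta')$ now lies in Kottwitz's group $B(S)$.

There is a morphism from $\cE$ to the Kottwitz gerbe over $F$ (\cite[\S 3.3]{Kal18}, using \cite[Proposition 3.6]{DilRigid} in positive characteristic). Pulling $b$ back along it gives a rigid inner twist $b_\cE$ with the same group $G'$.

Let $S$ be a torus, $Y=X_*(S)$, and $I\subset\mathbb Z[\Gamma]$ the augmentation ideal. Put $H^1(\cE,S)=\varinjlim_ZH^1(\cE,Z\to S)$. By \cite[\S 1]{Kot}, \cite[Theorem 4.8]{Kal16} and \cite[Theorem 4.10]{DilRigid}, there are functorial identifications
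\[
B(S)=Y/IY,\qquad H^1(\cE,S)=(Y_{\mathbb Q}/IY)_{\mathrm{tor}}=IY_{\mathbb Q}/IY,
\]
both extending the Tate--Nakayama isomorphism $H^1(F,S)=(Y/IY)_{\mathrm{tor}}$. The pairings with the dual side are given by evaluating cocharacters as characters of the dual torus. The Newton point of $y\in B(S)$ is the average $y^\diamond\in Y_{\mathbb Q}^\Gamma$ of its Galois orbit.

\subsection{Comparison of the correspondences}

\begin{lemma}\label{tori}
The pullback map $B(S)\to H^1(\cE,S)$ is $y\mapsto y-y^\diamond$.
\end{lemma}

\begin{proof}
Let $\overline S$ be the quotient of $S$ by its maximal split subtorus, with cocharacter lattice $\overline Y=Y/Y^\Gamma$. The map $IY\to I\overline Y$ is bijective, so $H^1(\cE,S)\to H^1(\cE,\overline S)$ is bijective. Both maps in the statement are functorial, so we may assume that $S$ is anisotropic. Then $y^\diamond=0$ and $B(S)=H^1(F,S)$, and both maps are the inclusion of $H^1(F,S)$.
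\end{proof}

Enlarging $Z$ replaces $S_\varphi^+$ by a central extension on whose kernel $\langle x,-\rangle$ is trivial. This changes neither $\Phi(G,x)$ nor \eqref{eci}, so we may do it freely. Let $T$ be the maximal central torus of $G$. For a $T$-torsor $t$ on $\cE$, the contracted product $t\cdot b_\cE$ is a rigid inner twist with the same group $G'$ as $b$.

\begin{proposition}\label{lambda}
Let $x=t\cdot b_\cE$. For $Z$ large enough there is an algebraic character $\lambda$ of $\wh{G/Z}$ with the following properties.
\begin{enumerate}
\item The map $(\varphi,\rho)\mapsto(\varphi,\lambda\otimes\rho)$ is a bijection $\Phi(G,b)\to\Phi(G,x)$.
\item A bijection $\Phi(G,x)\to\Pi(G')$ satisfies the rigid character identities if and only if its composite with (1) satisfies the isocrystal character identities.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu\in X_*(T)_{\mathbb Q}$ represent $t$, and put $\lambda=\mu-\nu_b\in X_*(T)_{\mathbb Q}$. For $Z$ large this is a central cocharacter of $G/Z$, that is, a character of $\wh{G/Z}$.

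Take $\delta,\delta',S$ as in \S\ref{endreview}. The reduction of $x$ to $S$ is $t$ times the pullback of the reduction of $b$, and the latter reduction has Newton point $\nu_b$. Lemma \ref{tori} gives $\inv_x(\delta,\delta')=\inv_b(\delta,\delta')+\lambda$ in $Y_{\mathbb Q}/IY$. In other words,
\begin{equation}\label{invs}
\langle\inv_x(\delta,\delta'),\dot s\rangle=\lambda(\dot s)\,\langle\inv_b(\delta,\delta'),s\rangle\qquad\text{for }\dot s\in(\wh S^\Gamma)^+\text{ with image }s.
\end{equation}
Restricting to $Z_G^+$, we get $\langle x,-\rangle=\lambda\cdot\langle b,-\rangle$.

(1) The Lie algebra of $S_\varphi$ is the sum of those of $Z(\wh G)^\Gamma$ and $S_\varphi\cap\wh G_{\mathrm{der}}$. So $\Irr(\varphi,x)$ consists of the irreducible algebraic representations of $S_\varphi^+$ which kill the Lie algebra of $S_\varphi\cap\wh G_{\mathrm{der}}$ and on which $Z_G^+$ acts by $\langle x,-\rangle$. The set $\Irr(\varphi,b)$ has the same description with $\langle b,-\rangle$, since that character is trivial on the kernel of $S_\varphi^+\to S_\varphi$. Twisting by $\lambda$ matches the two sets.

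(2) Under (1) we have $\Theta^{\dot s}_{\varphi,x}=\lambda(\dot s)\Theta^s_{\varphi,b}$. By \eqref{delta} and \eqref{invs}, the two transfer factors differ by the same scalar $\lambda(\dot s)$. Every $s$ has a lift $\dot s$, so the two families of identities are equivalent. This applies equally to \eqref{eci} and to the formulation with matching functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainiso}]
Given a rigid correspondence for $G$, apply Proposition \ref{lambda} to $x=b_\cE$ for each $b$. For trivial $b$ we may take $\lambda=1$, so the stable characters on the right of \eqref{eci} are the same in both theories.

Conversely, suppose that $Z(G)=T$ is a torus. For each $x$, choose a basic isocrystal $b$ and an isomorphism between the $G_{\mathrm{ad}}$-torsors defined by $b$ and $x$. Its local lifts to isomorphisms $b_\cE\to x$ form a $T$-torsor $t$ on $\cE$, and $x\cong t\cdot b_\cE$. Proposition \ref{lambda} turns the isocrystal correspondence for $b$ into a rigid correspondence for $x$, and preserves the character identities. The final assertion of the theorem now follows from Theorem \ref{main}.
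\end{proof}

\end{document}
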